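\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,bm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Cset}{\mathcal{C}}
\newcommand{\eL}{\mathcal{L}}
\newcommand{\eN}{\mathcal{N}}
\newcommand{\eH}{\mathcal{H}}
\newcommand{\gap}{\mathfrak{g}}
\newcommand{\bo}{\bm{0}}
\newcommand{\be}{\bm{e}}
\newcommand{\bp}{\bm{p}}
\newcommand{\bx}{\bm{x}}
\newcommand{\bz}{\bm{z}}
\DeclareMathOperator{\Cyl}{Cyl}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\exc}{exc}
\DeclareMathOperator{\cost}{cost}

\title{Sharp surface fluctuation for Poisson cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}

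\begin{document}
\maketitle

\begin{abstract}
We determine the surface fluctuation in the shape theorem for Poisson cylinders in $\R^d$, $d\ge3$, up to a power of the logarithm. Given that the origin is covered, the largest internal distance from it to a covered point of norm at most $R$ is almost surely $R+\exp(\beta\sqrt{\log R})(\log R)^{O(1)}$, where $\beta^2=\frac{2d-5}{d-1}\log 2$. The previous bound on the second term was $O(R^a)$ for every $a>1/2$.
\end{abstract}

\section{Introduction}\label{sec:intro}

The \emph{Poisson cylinder model} is the union of the unit neighborhoods of the lines of an isometry invariant Poisson line process in $\R^d$. Percolation of its complement was studied in \cite{TW,HST}, and Broman and Tykesson \cite{BT} proved that the union itself is connected. This paper is about how much longer than a straight segment a path has to be if it must stay inside the cylinders.

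Fix $d\ge3$ and an intensity $u>0$. Let $\P$ be the law of the model and $\Cset$ the covered set; see Section \ref{sec:model} for definitions. The \emph{internal distance} $\rho(\bx,\bx')$ is the infimum of the lengths of polygonal paths from $\bx$ to $\bx'$ in $\Cset$. Write $B_R$ and $B_R^\rho$ for the closed Euclidean and internal balls around $\bo$. Hil\'ario, Li and Panov \cite{HLP} proved that for every $a>1/2$, almost surely on $\{\bo\in\Cset\}$, one has $\Cset\cap B_R\subseteq B^\rho_{R+O(R^a)}$ for large $R$. They noted that their method stops at $a=1/2$, and left open whether $\sqrt R$ is the true scale. We know of no later improvement, and of no earlier lower bound.

The true scale turns out to be smaller than every power of $R$ and larger than every power of $\log R$. Put
\[
 \beta=\sqrt{\frac{2d-5}{d-1}\,\log 2},\qquad F(R)=\exp\bigl(\beta\sqrt{\log R}\bigr).
\]

\begin{thm}[Sharp shape theorem]\label{t:shape}
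There is $c_0=c_0(d,u)<\infty$ such that, $\P[\,\cdot\,|\,\bo\in\Cset]$-almost surely, for all sufficiently large $R$,
\[
 \Cset\cap B_R\subseteq B^\rho_{R+F(R)(\log R)^{c_0}}
 \qquad\text{and}\qquad
 \Cset\cap B_R\not\subseteq B^\rho_{R+F(R)(\log R)^{-c_0}}.
\]
\end{thm}

The upper bound is uniform over pairs of points, and the lower bound holds in every fixed direction. Hil\'ario, Li and Panov also raised the possibility that shortest paths use many cylinders, in contrast with the bounded number in their construction. The last part of the next theorem confirms this.

\begin{thm}\label{t:points}
Fix a unit vector $\be$ and $\epsilon\in(0,1)$. With the same $c_0$, the following hold $\P[\,\cdot\,|\,\bo\in\Cset]$-almost surely.
\begin{enumerate}
\item[\rm(i)] For all large $R$ and all $\bx,\bx'\in\Cset\cap B_R$, we have $\rho(\bx,\bx')\le|\bx-\bx'|+F(R)(\log R)^{c_0}$.
\item[\rm(ii)] For all large $s$ with $s\be\in\Cset$, we have $\rho(\bo,s\be)\ge s+F(s)(\log s)^{-c_0}$.
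\item[\rm(iii)] For all large $s$ with $s\be\in\Cset$, no polygonal path from $\bo$ to $s\be$ of length at most $\rho(\bo,s\be)+1$ is covered by $F(s)^{1-\epsilon}$ or fewer cylinders of the process.
\end{enumerate}
\end{thm}

\begin{rem}
The constant $\beta$ does not depend on $u$. Part (ii) cannot hold in all directions at once, because $\rho(\bo,\bx)=|\bx|$ when $\bx$ and $\bo$ share a cylinder.
\end{rem}

In the plane, Aldous and Kendall \cite{AK} showed that routes along Poisson lines have mean excess length $O(\log R)$; see also \cite{K11}. There, non-parallel lines always cross, so changing lines is free. For $d\ge3$ two lines typically miss each other, and Theorem \ref{t:shape} shows that this changes the order of the excess.

The scale $\exp(c\sqrt{\log R})$ is known from long-range first-passage percolation on $\Z^d$ with rates $|\bx-\bx'|^{-2d}$. Chatterjee and Dey \cite{CD} proved that passage times in that model lie between two functions of this form, and Hallatschek and Fisher \cite{HF} found the same growth law in a model of dispersal. The idea of organizing a path as a binary hierarchy of links and gaps is borrowed from those works and from Biskup \cite{Biskup}. Binary constructions with Poisson lines also appear in the work of Kendall \cite{K17} and Kahn \cite{Kahn} on lines with speed limits. From \cite{HLP} we take the use of long ``highways'' together with local connections. Our proofs do not rely on the theorems of these papers.

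Here is an outline of the argument. Slopes are measured relative to the direction of travel.

$\bullet$ We first follow $O(\log R)$ highways of very small slope. This is cheap, but consecutive highways miss each other by a distance of up to about $\sqrt R$.

$\bullet$ A gap of width $r$ can be crossed along a ``\emph{bridge}'' of slope $\phi$ at an extra length of about $r\phi$. This leaves two narrower gaps, which we treat in the same way. If each bridge may cost $k$, the widths shrink by a factor of about $k^{(d-1)/(2d-5)}$ per generation. A total budget $K$ allows $k=K2^{-j}$ in generation $j$, and the product of the factors reaches $\sqrt R$ when $K\approx F(R)$.

$\bullet$ For the lower bound, we split an arbitrary short path recursively at its line of smallest slope. A first moment estimate gives one inequality for each generation of the resulting tree. These inequalities telescope and produce the same constant $\beta$.

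We do not identify the correct power of $\log R$ in Theorem \ref{t:shape}. It would also be interesting to know whether $\rho(\bo,s\be)-s$ is concentrated around a deterministic value.

Section \ref{sec:model} fixes notation. Section \ref{sec:res} describes the two constructions and states the intermediate results, which are proved in Section \ref{sec:proof}.

\section{Model, notation and conventions}\label{sec:model}

\subsection{Notation}

Let $m=d-1\ge2$. We write points of $\R^d$ as $\bz=(t,y)\in\R\times\R^m$ and call $t$ \emph{time} and $y$ \emph{space}. Throughout, $R$ is a large parameter and
\[
 \lambda=\log R,\qquad F=F(R)=e^{\beta\sqrt\lambda}.
\]
The letters $c,C$ denote positive finite constants which depend only on $d$ and $u$ and may vary between occurrences. The same dependence is allowed in $O(\cdot)$ and $\asymp$. Numbered constants keep their values. All statements involving $R$ are made for $R$ sufficiently large, and the threshold may depend on any parameter that has been fixed.

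The \emph{excess} of a polygonal path $\sigma$ from $(t,y)$ to $(t',y')$ is
\[
 \exc(\sigma)=\len(\sigma)-(t'-t).
\]
It is nonnegative and additive under concatenation.

\subsection{Poisson cylinder model}

Let $\mu$ be the isometry invariant measure on the lines of $\R^d$, with any fixed normalization. Under $\P$, let $\omega$ be a Poisson process of lines with intensity $u\mu$. Set $\Cyl(l)=l+B_1$ and $\Cset=\bigcup_{l\in\omega}\Cyl(l)$. The lines meeting $B_L$ have measure $cL^m$, so almost surely every bounded set meets only finitely many cylinders.

A line that is not orthogonal to the time axis is the graph of a function $l(t)=y+tv$. We call $|v|$ its \emph{slope}; the remaining lines have slope $\infty$. The measure $\mu$ is the product of the uniform measure on directions and Lebesgue measure on the hyperplane orthogonal to the direction. In the coordinates $(y,v)$ it therefore reads $c(1+|v|^2)^{-(d+1)/2}\,dy\,dv$. This gives
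\begin{equation}\label{e:slope}
 \mu\{l:\ l\text{ has slope at most }\phi,\ |l(t)-y|\le r\}\le C(r\phi)^m
\end{equation}
for all $t,y,r,\phi$. Also, if $t_1<t_2$ and $A_1,A_2\subset\R^m$ are Borel, then
\begin{equation}\label{e:two}
 \mu\{l:\ l(t_1)\in A_1,\ l(t_2)\in A_2\}\asymp\frac{\mathrm{vol}(A_1)\,\mathrm{vol}(A_2)}{(t_2-t_1)^m},
\end{equation}
provided that all lines in this set have slope at most $1$. Let $\eL(\bz,\bz')$ be the set of lines whose cylinder contains both $\bz$ and $\bz'$. Taking the time axis through these points and using \eqref{e:two} with balls of radii $1$ and $2$, we recover the known estimate (compare \cite{TW,BT})
\begin{equation}\label{e:pair}
 \mu(\eL(\bz,\bz'))\asymp|\bz-\bz'|^{-m},\qquad|\bz-\bz'|\ge4.
\end{equation}

We use the multivariate Mecke equation \cite[Theorem 4.4]{LP}: for a Poisson process $\eta$ with $\sigma$-finite intensity $\nu$ and a measurable $f\ge0$,
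\[
 \E\sum_{\substack{l_1,\dots,l_k\in\eta\\ \text{distinct}}}f(l_1,\dots,l_k,\eta)
 =\int\E f(l_1,\dots,l_k,\eta+\delta_{l_1}+\dots+\delta_{l_k})\,d\nu^{\otimes k}.
\]

\section{Proof strategy and intermediate results}\label{sec:res}

Section \ref{sec:bounds} states the two estimates from which the theorems follow. Sections \ref{sec:upper} and \ref{sec:lower} set up the proofs of the first and the second.

\subsection{Two bounds on the internal distance}\label{sec:bounds}

\begin{prop}\label{p:upper}
There is $c_1$ such that for all $\bx\in B_R$,
\[
 \P\bigl[\bo,\bx\in\Cset,\ \rho(\bo,\bx)>|\bx|+F\lambda^{c_1}\bigr]\le e^{-c\lambda^2}.
\]
\end{prop}

A \emph{crossing} at scale $R$ is a polygonal path in $\Cset$ from $\bo$ to the hyperplane $\{t=R\}$.

\begin{prop}\label{p:lower}
There is $c_2$ such that, for fixed $A>0$ and $\epsilon\in(0,1)$, the following hold with probability at least $1-\lambda^{-2}$.
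\begin{enumerate}
\item[\rm(a)] Every crossing has excess greater than $F\lambda^{-c_2}$.
\item[\rm(b)] No crossing of excess at most $F\lambda^{A}$ is covered by $F^{1-\epsilon}$ or fewer cylinders of $\omega$.
\end{enumerate}
\end{prop}

\subsection{Bridges and local connections}\label{sec:upper}

At the smallest scales a linear bound on $\rho$ will be enough. Estimates of this kind are proved in \cite{HLP}; we give a short independent proof of the version that we need.

\begin{lem}\label{l:local}
There is an event $\eN$ with $\P[\eN]\ge1-e^{-c\lambda^2}$ on which
\[
 \rho(\bz,\bz')\le C\bigl(|\bz-\bz'|+\lambda^{2d}\bigr)\qquad\text{for all }\bz,\bz'\in\Cset\cap B_{2R}.
\]
\end{lem}

For $\bz=(t,y)$ and $\bz'=(t',y')$ let $\Delta(\bz,\bz')=\rho(\bz,\bz')-(t'-t)$. This function satisfies the triangle inequality. If $l\in\omega$ has slope at most $\phi$, then
\begin{equation}\label{e:ride}
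 \Delta\bigl((t,l(t)),(t',l(t'))\bigr)\le\tfrac12\phi^2(t'-t),\qquad t\le t'.
\end{equation}

Let $r>0$ and $0<\phi\le1$. An \emph{$(r,\phi)$-gap} is a triple $\gap=(l,l',t)$ in which $l$ and $l'$ are lines of slope at most $\phi$ and $r/2\le|l(t)-l'(t)|\le r$. Its \emph{window} is $[t-W,t+W]$, where $W=r/(8\phi)$. When $l,l'\in\omega$, we define
\[
 \cost(\gap)=\Delta\bigl((t-W,l(t-W)),\,(t+W,l'(t+W))\bigr).
\]
Now let $100\phi\le\phi'\le1$ and $0<r'\le r/100$. A line $l''$ is an \emph{$(r',\phi')$-bridge} for $\gap$ if there are times
\begin{equation}\label{e:times}
 t_1\in[t-W/2,\,t],\qquad t_2\in[t_1+2r/\phi',\,t_1+4r/\phi']
\end{equation}
such that
\begin{equation}\label{e:near}
 |l''(t_1)-l(t_1)|\in[r'/2,r'],\qquad|l''(t_2)-l'(t_2)|\in[r'/2,r'].
\end{equation}
The \emph{children} of $\gap$ are then $\gap_1=(l,l'',t_1)$ and $\gap_2=(l'',l',t_2)$.

\begin{lem}\label{l:bridge}
Every bridge has slope in $(\phi,\phi']$. The children are $(r',\phi')$-gaps whose windows lie in that of $\gap$, and if $l,l',l''\in\omega$, then
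\begin{equation}\label{e:cost}
 \cost(\gap)\le\cost(\gap_1)+\cost(\gap_2)+3r\phi'.
\end{equation}
The set of bridges has $\mu$-measure at least
\begin{equation}\label{e:bridges}
 c\,\Bigl(\frac{r'}{r}\Bigr)^{2m-2}(r\phi')^m\,\frac{\phi'}{\phi}.
\end{equation}
\end{lem}

The factor $\phi'/\phi$ reflects the long time for which two nearly parallel lines stay close. It is responsible for the number $2m-3=2d-5$ in $\beta$. Iterating Lemma \ref{l:bridge} gives the next statement.

\begin{lem}\label{l:close}
There is $c_3$ such that the following holds with $K=F\lambda^{c_3}$. Let $\gap=(l,l',t)$ be a deterministic $(r_0,\phi_0)$-gap with
\[
 r_0\phi_0=2\lambda^2,\qquad r_0\le\lambda\sqrt R,\qquad t\in[0,R],\qquad|l(t)|\le r_0.
\]
There is an event $G$, determined by the lines of slope greater than $\phi_0$, such that $\P[G]\ge1-e^{-c\lambda^2}$, and $\cost(\gap)\le K\lambda^{2d+1}$ for every $\omega\in G\cap\eN$ that contains $l$ and $l'$.
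\end{lem}

\subsection{The tree of a short path}\label{sec:lower}

A crossing is \emph{reduced} if it consists of segments that lie in pairwise distinct cylinders, one cylinder being assigned to each segment. A crossing covered by $N$ cylinders can be replaced by a reduced one with at most $N$ segments and no larger excess. Indeed, suppose we have reached a point of the path other than its end. Since the cylinders are closed and finite in number, one of them contains this point and also a later one. Move straight to the last point of the path in that cylinder, and repeat. By convexity each new segment lies in its cylinder, and no cylinder is chosen twice.

Let $\Phi=\{2^{-i}:0\le i\le\lceil\log_2R\rceil\}$. The \emph{level} of a line is the smallest element of $\Phi$ that is at least its slope, or $1$ if its slope exceeds $1$. A \emph{run} is a block of consecutive segments of a reduced crossing. We allow empty runs, which are single vertices. For a run $\sigma$ define
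\begin{align*}
 \phi(\sigma)&=\text{the smallest level of a line assigned to a segment of $\sigma$ ($1$ if $\sigma$ is empty)},\\
 r(\sigma)&=\text{the smallest power of $2$ that is at least }1+\exc(\sigma)/\phi(\sigma).
\end{align*}
Because cylinders have positive thickness, a path may pass through a steep cylinder with no excess at all. The next lemma shows that this gains at most a polylogarithmic factor. Put $\Lambda=\lambda^5$.

\begin{lem}\label{l:runs}
There is an event $\eH$ with $\P[\eH]\ge1-e^{-c\lambda^2}$ on which the following holds. Every run $\sigma$ of a reduced crossing of excess at most $F^2$ has length at most $\Lambda r(\sigma)/\phi(\sigma)$, and its projection to space has length at most $\Lambda r(\sigma)$.
\end{lem}

Assume that $\eH$ occurs and fix a reduced crossing of excess at most $F^2$. Let $\phi_*$ be the smallest level of its lines. Lemma \ref{l:runs}, applied to the whole crossing, gives $R\le4\Lambda F^2/\phi_*^2$. Hence
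\begin{equation}\label{e:root}
 \phi_*\le2F\sqrt{\Lambda/R}<1.
\end{equation}
Let $l_*$ be the first line of level $\phi_*$, let $\gamma_*$ be its segment, and let $\sigma_\varnothing$ be the run consisting of everything before $\gamma_*$.

We now define a run $\sigma_a$ for every finite binary word $a$. We write $|a|$ for the length of $a$, $a^-$ for its parent, $\phi_a=\phi(\sigma_a)$ and $r_a=r(\sigma_a)$. The lines $\R\times\{y\}$ with $y\in\Z^m$ are called \emph{virtual}. They serve only to keep the tree complete. Given $\sigma_a$, there are two cases.

$\bullet$ If $\phi_a<1$, let $l_a$ be the first line of level $\phi_a$ in $\sigma_a$ and $\gamma_a$ its segment. Let $\sigma_{a0}$ and $\sigma_{a1}$ be the parts of $\sigma_a$ before and after $\gamma_a$.

$\bullet$ If $\phi_a=1$, let $\gamma_a$ be the initial point of $\sigma_a$ and $l_a$ a virtual line closest to it. Let $\sigma_{a0}$ be the empty run at that point, and $\sigma_{a1}=\sigma_a$.

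In both cases $\sigma_a$ is the concatenation $\sigma_{a0}\gamma_a\sigma_{a1}$. For every word $a$, and also for $a=*$,
\begin{equation}\label{e:close}
 l_a\text{ has slope at most }\phi_a,\qquad|y-l_a(t)|\le d\quad\text{for all }(t,y)\in\gamma_a.
\end{equation}
The lines $l_a$ with $\phi_a<1$, including $l_*$, are distinct lines of $\omega$. Moreover,
\begin{equation}\label{e:mono}
 \phi_*\le\phi_\varnothing,\qquad\phi_{a^-}\le\phi_a,\qquad1\le r_a\le r_{a^-}\le R^2\qquad(a\neq\varnothing).
\end{equation}
Define $M_0=(r_\varnothing\phi_*)^m$ and
\begin{equation}\label{e:M}
 M_j=r_\varnothing\phi_\varnothing^{m-1}\prod_{|a|<j}r_a\phi_a^{m-1}\prod_{|b|=j}r_b^{m-1}\phi_{b^-},\qquad j\ge1.
\end{equation}
Up to logarithmic factors, $M_j$ bounds the expected number of ways to realize the first $j$ generations of the tree with these parameters. It is therefore unlikely to be small.

\begin{lem}\label{l:moment}
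There is an event $\eH'\subseteq\eH$ with $\P[\eH']\ge1-\lambda^{-2}$ on which every reduced crossing of excess at most $F^2$ satisfies $\log M_j\ge-C2^j\log\lambda$ for all $j\ge0$.
\end{lem}

The rest of the lower bound is deterministic. Let $g_j=2^{-j}\sum_{|a|=j}\log r_a$, and write $x_+=\max(x,0)$.

\begin{lem}\label{l:average}
Let $F^{1/2}\le K\le F^2$ and $J=\lceil2\log_2K\rceil$. On $\eH'$, every reduced crossing of excess at most $K$ satisfies
\begin{equation}\label{e:end}
 g_J\le C\sqrt\lambda\log\lambda
\end{equation}
and, for $1\le j\le J$,
\begin{equation}\label{e:budget}
 \beta^2(\lambda-2g_j)\le(\log K)^2-(\log K-j\log2)_+^2+C\sqrt\lambda\log\lambda.
\end{equation}
\end{lem}

\section{Proofs}\label{sec:proof}

We prove the six lemmas first, then the two propositions, and finally the theorems.

\begin{proof}[Proof of Lemma \ref{l:local}]
Let $L$ be large, and let $l_0$ and $l_{d+1}$ be deterministic lines meeting $B_L$. We first show that, with probability at least $1-e^{-cL^{1/d}}$, any point of $\Cyl(l_0)\cap B_L$ is joined to any point of $\Cyl(l_{d+1})\cap B_L$ by a path of length at most $CL$ in $\Cset\cup\Cyl(l_0)\cup\Cyl(l_{d+1})$.

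Choose orthonormal vectors $\be_1,\dots,\be_{d-1}$ with $\be_1\perp l_0$ and $\be_{d-1}\perp l_{d+1}$. Let $S_0$ and $S_d$ be maximal sets of points at unit spacing on $l_0\cap B_{2L}$ and $l_{d+1}\cap B_{2L}$. For $1\le i\le d-1$ let $S_i=\Z^d\cap(100L\be_i+B_L)$. Take independent Poisson processes $\omega_1,\dots,\omega_d$ of intensity $w\mu$, where $w=L^{-1/d}$. A \emph{chain} is a sequence $(\bz_0,l_1,\bz_1,\dots,l_d,\bz_d)$ with $\bz_i\in S_i$ and $l_i\in\omega_i\cap\eL(\bz_{i-1},\bz_i)$. By \eqref{e:pair}, the number $Z$ of chains satisfies
\[
 \E Z\asymp L^2L^{d(d-1)}(wL^{-m})^d=L.
\]
In a chain, $l_i$ is within $3^\circ$ of the direction $\be_i-\be_{i-1}$, where $\be_0=\be_d=\bo$. So for $0\le i\le d$ the lines $l_i$ and $l_{i+1}$ make an angle of at least $30^\circ$, and their cylinders intersect in a set of bounded diameter.

To bound $\E Z^2$, classify ordered pairs of chains by the set $I\subseteq\{1,\dots,d\}$ of indices at which they use the same line. By the Mecke equation, $I=\emptyset$ contributes $(\E Z)^2$. Suppose $I\ne\emptyset$, fix the first chain, and regard the indices in $I\cup\{0,d+1\}$ as shared. The $i$th point of the second chain has $O(1)$, $O(L)$ or $O(L^d)$ possible positions, according to whether two, one or none of $i,i+1$ are shared. Each unshared line contributes a factor $O(wL^{-m})$. A maximal interval of $q$ unshared indices thus contributes
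\[
 O\bigl(L^2L^{d(q-1)}(wL^{-m})^q\bigr)=O\bigl((wL)^qL^{2-d}\bigr).
\]
There are at most $d-1$ unshared indices. Hence the product over the intervals is $O((wL)^{d-1}L^{2-d})=O(L^{1/d})$, and this bound also holds if there is no interval. We obtain $\mathrm{Var}\,Z\le CL^{1/d}\,\E Z$, so $\P[Z=0]\le1/2$ for large $L$. The process $\omega$ can be split so as to contain $\lfloor u/(dw)\rfloor$ independent copies of $(\omega_1,\dots,\omega_d)$. A chain in any one of them gives the required paths, by convexity of the cylinders. This proves the claim.

Let $\eN$ be the event that, for all $\bp\in\Z^d\cap B_{3R}$ and all $L=2^k\lambda^{2d}$ with integer $k\ge0$, every two distinct lines of $\omega$ meeting $\bp+B_L$ are joined as in the claim, translated by $\bp$. By the Mecke equation,
\[
 \P[\eN^c]\le CR^d\sum_{k\ge0}(2^k\lambda^{2d})^{2m}\exp(-c2^{k/d}\lambda^2)\le e^{-c\lambda^2}.
\]
Given $\bz,\bz'\in\Cset\cap B_{2R}$ that do not share a cylinder, use a point $\bp$ nearest to $\bz$ and the smallest such $L$ with $L\ge|\bz-\bz'|+d$. If they share a cylinder, the bound is trivial.
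\end{proof}

\begin{proof}[Proof of Lemma \ref{l:bridge}]
Throughout the window of $\gap$ we have $r/4\le|l-l'|\le5r/4$. Since $4r/\phi'\le W/2$, both $t_1$ and $t_2$ lie in $[t-W/2,t+W/2]$. By \eqref{e:near}, the increments of $l''-l$ and of $l''-l'$ between $t_1$ and $t_2$ have norms in
\[
 [r/4-2r',\,5r/4+2r']\subseteq[r/5,\,3r/2].
\]
If $v,v',v''$ are the derivatives of $l,l',l''$, it follows that
\begin{equation}\label{e:relative}
 |v''-v|,\ |v''-v'|\in[\phi'/20,\,3\phi'/4].
\end{equation}
As $\phi\le\phi'/100$, this gives $\phi<|v''|\le\phi'$. So the children are $(r',\phi')$-gaps. Their windows have half-width $W'=r'/(8\phi')$, and $W'\le W/2$ and $2W'<t_2-t_1$. These windows are therefore disjoint and lie in the window of $\gap$. Before, between and after them, travel along $l$, $l''$ and $l'$, respectively. By \eqref{e:ride} this costs at most $\phi^2W+2r\phi'\le3r\phi'$, which proves \eqref{e:cost}.

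The pairs $(t_1,t_2)$ in \eqref{e:times} form a set of area $r^2/(8\phi\phi')$. For each pair, the lines satisfying \eqref{e:near} have measure at least $c(r'^2\phi'/r)^m$, by \eqref{e:two}. On the other hand, \eqref{e:relative} shows that a given bridge satisfies \eqref{e:near} only for a set of pairs of area at most $(40r'/\phi')^2$. By Fubini's theorem the bridges have measure at least
\[
 c\,\frac{r^2}{\phi\phi'}\Bigl(\frac{r'^2\phi'}{r}\Bigr)^m\Bigl(\frac{\phi'}{r'}\Bigr)^2,
\]
which is \eqref{e:bridges}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:close}]
We start by choosing the scales. For any fixed $c_3\ge0$ we have $F\le K\le F^2$ when $R$ is large, so the constants $C$ below do not depend on $c_3$. Let $K_j=K2^{-j}$, and let $J$ be the first index with $K_J<\lambda^2$. Then $K_J\ge1$ and $J\le C\sqrt\lambda$. Put $q_{-1}=K/\lambda^2$, and for $0\le j<J$ define
\[
 q_j^{2m-2}=\frac{K_j^m\,q_{j-1}}{2\lambda^2},\qquad r_{j+1}=\frac{r_j}{q_j},\qquad\phi_{j+1}=\frac{K_j}{r_j}.
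\]
By induction, $q_j\ge\lambda$ for $-1\le j<J$. For $0\le j<J$ we have $\phi_{j+1}/\phi_j=q_{j-1}/2$, and consequently
\begin{equation}\label{e:enough}
 \Bigl(\frac{r_{j+1}}{r_j}\Bigr)^{2m-2}(r_j\phi_{j+1})^m\,\frac{\phi_{j+1}}{\phi_j}=\lambda^2.
\end{equation}
The numbers $x_j=\log(K_j^m/(2\lambda^2))$, $0\le j<J$, are positive and decreasing, and they satisfy $(2m-2)\log q_j=x_j+\log q_{j-1}$. Hence
\[
 \log q_j\ge x_j\sum_{i=1}^{j+1}(2m-2)^{-i}\ge\frac{x_j}{2m-3}-2^{-j-1}x_0.
\]
Comparison with an integral gives $\sum_{j<J}\log K_j\ge\bigl((\log K)^2-(\log K_J)^2\bigr)/(2\log2)$. Since $\beta^2=(2m-3)(\log2)/m$, we obtain
\[
 \log\frac{r_0}{r_J}=\sum_{j=0}^{J-1}\log q_j\ge\frac{(\log K)^2}{2\beta^2}-C\sqrt\lambda\log\lambda
 \ge\frac\lambda2+\Bigl(\frac{c_3}{\beta}-C\Bigr)\sqrt\lambda\log\lambda.
\]
Fix $c_3$ so large that the last bracket is at least $1$. As $\log r_0\le\lambda/2+\log\lambda$, we get $r_J\le1\le K_J$. Let $n\le J$ be the first index with $r_n\le K_n$. For $j<n$ we then have $100\phi_j\le\phi_{j+1}\le1$ and $r_{j+1}\le r_j/100$, so Lemma \ref{l:bridge} applies.

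Next we build the bridges. Generation $0$ consists of $\gap$. Suppose that $j<n$ and that generation $j$ consists of $2^j$ gaps with parameters $(r_j,\phi_j)$, determined by the lines of slope in $(\phi_0,\phi_j]$. Reveal the lines of slope in $(\phi_j,\phi_{j+1}]$, which are independent of the earlier ones. By \eqref{e:bridges} and \eqref{e:enough}, each of the gaps has an $(r_{j+1},\phi_{j+1})$-bridge in $\omega$ with conditional probability at least $1-e^{-c\lambda^2}$. Choose one bridge for each gap, together with its times, by a fixed measurable rule. The children form generation $j+1$. It does not matter if the same line is chosen more than once. Let $G$ be the event that generation $n$ is reached. Fewer than $2^n\le K$ bridges are needed, so $\P[G^c]\le Ke^{-c\lambda^2}$, which has the required form.

The times of all these gaps lie in the window of $\gap$, whose half-width is at most $R/16$. From a gap of generation $j$ to a child, the position of the first line at the time of the gap moves by at most $2r_j$ in space. So for a gap $(k,k',s)$ of generation $n$, the points $(s,k(s))$ and $(s,k'(s))$ lie in $B_{2R}$. On $\eN$, Lemma \ref{l:local} and \eqref{e:ride} bound the cost of this gap by $C(r_n+\lambda^{2d})$. Iterating \eqref{e:cost}, we conclude that
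\[
 \cost(\gap)\le\sum_{j<n}2^j\cdot3K_j+C2^n(K_n+\lambda^{2d})\le3nK+CK\lambda^{2d}\le K\lambda^{2d+1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:runs}]
For $\phi\in\Phi$ and $(t_0,y_0)\in\Z^d\cap B_{3R}$ consider the disks
\[
 \{t_0+10di/\phi\}\times\{y:|y-y_0|\le d\},\qquad i=0,1,\dots,\lfloor\lambda^2/(10d)\rfloor.
\]
If $\Cyl(l)$ meets two of them, then $l$ has slope at most $(2d+2)/(10d/\phi-2)<\phi/2$. Call a disk a \emph{hole} if it meets no cylinder of $\omega$ with slope greater than $\phi/2$. The disks are thus holes independently, each with probability at least $c$. Let $\eH$ be the event that there is a hole for every choice of $\phi$ and $(t_0,y_0)$. Then $\P[\eH^c]\le C\lambda R^de^{-c\lambda^2}$, as required.

Let $\sigma$ be a run as in the statement, and write $\phi=\phi(\sigma)$, $r=r(\sigma)$ and $k=\exc(\sigma)$. Let $t$ and $t+T$ be its initial and final times. The crossing has length at most $2R$, so it lies in $B_{2R}$. We claim that
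\begin{equation}\label{e:len}
 \len(\sigma)\le13\lambda^4r/\phi.
\end{equation}
If $\phi=\min\Phi$, this follows from $\len(\sigma)\le2R\le2/\phi$. Otherwise all lines of $\sigma$ have slope greater than $\phi/2$. Put $h=2\lambda^2/\phi$. For an integer $i$ with $0\le i\le T/h-1$, consider the piece of $\sigma$ between its first visits to the times $t+ih$ and $t+(i+1)h$. Let $t_0=\lceil t+ih\rceil$, and let $y_0\in\Z^m$ be nearest to the initial position of the piece. The piece visits the time of a hole associated with $\phi$ and $(t_0,y_0)$, and it avoids that hole. So it moves by at least $1$ in space, and its excess is at least $\sqrt{h^2+1}-h\ge1/(3h)$. There are therefore at most $3hk$ such pieces, and
\[
 \len(\sigma)=T+k\le h+3h^2k+k\le13\lambda^4(1+k/\phi)/\phi.
\]
This proves \eqref{e:len}. If $Y$ is the length of the projection of $\sigma$ to space, Minkowski's inequality and $k\le r\phi$ give
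\[
 Y^2\le\len(\sigma)^2-T^2\le2k\len(\sigma)\le26\lambda^4r^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:moment}]
Fix $j\ge0$ and let $n=2^j$. List the words of length $j$ in lexicographic order as $b_1,\dots,b_n$. For $1\le i<n$ let $a_i$ be the last common ancestor of $b_i$ and $b_{i+1}$, and put $a_n=*$. The words $a_1,\dots,a_{n-1}$ are exactly the words of length less than $j$. On $\eH$, a reduced crossing of excess at most $F^2$ begins with the concatenation
\[
 \sigma_{b_1}\gamma_{a_1}\sigma_{b_2}\gamma_{a_2}\cdots\sigma_{b_n}\gamma_{a_n}.
\]
Write $l_i=l_{a_i}$, and let $l_0$ be the time axis. Let $(t_i,y_i)$ be the initial point of $\sigma_{b_i}$, so that $(t_1,y_1)=\bo$.

We first record how these lines are placed. By \eqref{e:close}, $|l_{i-1}(t_i)-y_i|\le d$, and $l_i$ is within $d$ in space of the final point of $\sigma_{b_i}$. The slope of $l_i$ is at most $\phi_{a_i}\le\phi_{b_i}$. Lemma \ref{l:runs} for $\sigma_{b_i}$ now gives
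\[
 |l_i(t_i)-l_{i-1}(t_i)|\le4\Lambda r_{b_i},\qquad1\le i\le n.
\]
For $i<n$ the path $\sigma_{b_i}\gamma_{a_i}$ is part of $\sigma_{a_i}$, so the same lemma gives $|t_{i+1}-t_i|\le\Lambda\tau_i$, where $\tau_i=r_{a_i}/\phi_{a_i}$.

Put $s_1=0$. For $i\ge2$ put $\eta_i=r_{b_i}/\phi_{b_i^-}$, and let $s_i$ be a point of $\eta_i\Z$ nearest to $t_i$. Both $a_{i-1}$ and $a_i$ are strict ancestors of $b_i$ (counting $*$ as the parent of $\varnothing$). By \eqref{e:mono}, the lines $l_{i-1}$ and $l_i$ thus have slope at most $\phi_{b_i^-}$. Also $\eta_i\le\tau_{i-1}$ for $i\ge2$, and $\eta_i\le\tau_i$ for $2\le i<n$. It follows that
\begin{align}
 |l_i(s_i)-l_{i-1}(s_i)|&\le6\Lambda r_{b_i}&&(1\le i\le n),\label{e:c1}\\
 s_i\in\eta_i\Z,\qquad|s_i-s_{i-1}|&\le3\Lambda\tau_{i-1}&&(2\le i\le n).\label{e:c2}
\end{align}

Now we count. A \emph{type} is a deterministic list $(\phi_*,(r_a,\phi_a)_{|a|\le j})$ satisfying \eqref{e:mono}, in which the $\phi$'s belong to $\Phi$ and the $r$'s are powers of $2$. It has fewer than $4n$ entries, each with at most $4\lambda$ possible values, so there are at most $\lambda^{5n}$ types. For a given type, let $Z$ be the number of sequences $(l_1,s_2,l_2,\dots,s_n,l_n)$ that satisfy \eqref{e:c1}, \eqref{e:c2} and the following conditions. If $\phi_{a_i}=1$, then $l_i$ is virtual. If $\phi_{a_i}<1$, then $l_i$ belongs to $\omega$ and has slope at most $\phi_{a_i}$. The lines of the second kind are distinct. We have just shown that $Z\ge1$ for the type of our crossing.

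Apply the Mecke equation, and sum or integrate in the order $l_n,s_n,l_{n-1},\dots,l_1$. Given the preceding variables, $s_i$ has at most $7\Lambda\tau_{i-1}/\eta_i$ values. The line $l_i$ contributes at most $C(\Lambda r_{b_i}\phi_{a_i})^m$. This follows from \eqref{e:slope} if $\phi_{a_i}<1$, and from counting lattice points if $\phi_{a_i}=1$. Therefore
\[
 \E Z\le(C\Lambda^d)^n\prod_{i=1}^n(r_{b_i}\phi_{a_i})^m\prod_{i=2}^n\frac{r_{a_{i-1}}\phi_{b_i^-}}{\phi_{a_{i-1}}r_{b_i}}.
\]
For $j=0$ the two products together equal $M_0$. For $j\ge1$ they equal
\[
 \phi_*^m\,\frac{r_{b_1}}{\phi_{b_1^-}}\prod_{|a|<j}r_a\phi_a^{m-1}\prod_{|b|=j}r_b^{m-1}\phi_{b^-},
\]
which is at most $M_j$ by \eqref{e:mono}. In both cases $\E Z\le\lambda^{(5d+1)n}M_j$.

Let $\eH'$ be the event that $\eH$ occurs and that $Z=0$ for every $j\ge0$ and every type with $M_j<\lambda^{-(5d+9)2^j}$. Markov's inequality gives
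\[
 \P[\eH\setminus\eH']\le\sum_{j\ge0}\lambda^{-3\cdot2^j}\le2\lambda^{-3},
\]
and the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:average}]
The bound on $M_0$ and \eqref{e:root} give
\begin{equation}\label{e:g0}
 \lambda/2-C\sqrt\lambda\le g_0\le2\lambda.
\end{equation}
Let $k_j=2^{-j}\sum_{|a|=j}\log(r_a\phi_a)$. For a sequence $(x_j)_{j\ge0}$ define the weighted averages
\[
 \tilde x_j=2^{-j}\Bigl(x_0+\sum_{i<j}2^ix_i\Bigr),\qquad\text{so that}\quad\tilde x_0=x_0,\quad\tilde x_j=\tfrac12(\tilde x_{j-1}+x_{j-1}).
\]
By \eqref{e:mono} the sequence $(g_j)$ is nonincreasing. Hence so is $(\tilde g_j)$, and $\tilde g_j\ge g_j$.

In \eqref{e:M} write $r\phi^{m-1}=(r\phi)^{m-1}r^{-(m-2)}$ and $\phi=(r\phi)/r$. For $j\ge1$ this yields
\[
 2^{-j}\log M_j=(m-1)\tilde k_j-(m-2)\tilde g_j+(m-1)g_j+k_{j-1}-g_{j-1}.
\]
Since $\tilde g_j-g_{j-1}=\tilde g_{j-1}-\tilde g_j$, Lemma \ref{l:moment} turns this into
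\begin{equation}\label{e:key}
 0\le(m-2)(\tilde g_{j-1}-\tilde g_j)+(m-1)(g_{j-1}-g_j)\le(m-1)\tilde k_j+k_{j-1}+C\log\lambda.
\end{equation}

We bound the right-hand side by concavity. We have $r_a\phi_a\le2(\phi_a+\exc(\sigma_a))$, and the excesses of the runs in one generation add up to at most $K$. Put $\theta_j=\log(1+K2^{-j})$. For $1\le j\le\lambda$, Jensen's inequality gives
\begin{equation}\label{e:jensen}
 k_{j-1}\le\theta_j+\log4,\qquad\tilde k_j\le\log\bigl(2+2(j+1)K2^{-j}\bigr)\le\theta_j+C\log\lambda.
\end{equation}

To prove \eqref{e:end}, take $j=J+1$ in \eqref{e:key}. As $\theta_{J+1}\le1$, the second bound in \eqref{e:jensen} shows that $k_J\ge-C\log\lambda$. Let $q$ be the proportion of words of length $J$ with $r_a\ge4$; we may assume $q>0$. For these words $\exc(\sigma_a)>\phi_a$, so $r_a\phi_a\le4\exc(\sigma_a)$. For the other words $r_a\phi_a\le2$. By Jensen's inequality and $2^J\ge K^2$,
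\[
 k_J\le(1-q)\log2+q\log\frac{4K}{q2^J}\le C-q\log K.
\]
Thus $q\le C(\log\lambda)/\sqrt\lambda$. Since $g_J\le\log2+2\lambda q$, we obtain \eqref{e:end}.

For \eqref{e:budget}, let $1\le j\le J$ and $j'=j+\lceil\log_2\lambda\rceil\le C\sqrt\lambda$. Then
\[
 g_{j'}\le\tilde g_{j'}\le g_j+2^{j-j'}g_0\le g_j+2.
\]
Sum \eqref{e:key} over the indices $1,\dots,j'$. The middle expression telescopes, and \eqref{e:jensen} gives
\[
 (2m-3)(g_0-g_j-2)\le m\sum_{i=1}^{j'}\theta_i+C\sqrt\lambda\log\lambda.
\]
The terms with $i>j$ add up to at most $C\sqrt\lambda\log\lambda$. The others satisfy
\[
 \sum_{i=1}^j\theta_i\le j\log2+\int_0^j(\log K-s\log2)_+\,ds
 =j\log2+\frac{(\log K)^2-(\log K-j\log2)_+^2}{2\log2}.
\]
Insert these bounds and \eqref{e:g0}, and multiply by $(2\log2)/m$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:lower}]
Work on $\eH'$. It is enough to consider reduced crossings, with the number of segments in place of the number of cylinders in (b).

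Suppose that one has excess at most $K=F\lambda^{-c_2}$. By \eqref{e:end} and \eqref{e:budget} with $j=J$,
\[
 \beta^2\lambda-(\log K)^2\le C\sqrt\lambda\log\lambda,
\]
where $C$ does not depend on $c_2$. The left-hand side equals $(\log F-\log K)(\log F+\log K)$, which is at least $c_2\beta\sqrt\lambda\log\lambda$. Choosing $c_2>C/\beta$ proves (a).

Now suppose that a reduced crossing has excess at most $K=F\lambda^A$ and at most $F^{1-\epsilon}$ segments. Take $j=\lceil\log_2(\lambda F^{1-\epsilon})\rceil\le J$. At most $F^{1-\epsilon}$ runs of generation $j$ are nonempty, and empty runs have $r_a=1$. Hence $g_j\le2\lambda F^{1-\epsilon}2^{-j}\le2$. Dividing \eqref{e:budget} by $\beta^2\lambda$ gives $1\le1-\epsilon^2+o(1)$, which is false for large $R$. This proves (b).
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:upper}]
By rotation invariance we may take $\bx=(X,0)$ with $0\le X\le R$. Let $K=F\lambda^{c_3}$. If $X\le4K$, the claim follows from Lemma \ref{l:local}. Otherwise choose the integer $k\ge2$ with $K<X2^{-k}\le2K$. List the numbers $X2^{-i}$ and $X-X2^{-i}$, $1\le i\le k$, without repetition as $t_0<\dots<t_N$. Then $N\le C\lambda$. Put
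\[
 h_i=\min(t_i,X-t_i),\qquad w_i=\lambda\sqrt{h_i},\qquad\psi_i=2\lambda/\sqrt{h_i}\le1,
\]
and note that $t_i-t_{i-1}=\min(h_{i-1},h_i)=\frac12\max(h_{i-1},h_i)$.

Fix a unit vector $e\in\R^m$. For $1\le i\le N$, an $i$th \emph{highway} is a line $l$ with
\[
 \bigl|l(t_{i-1})+\tfrac38w_{i-1}e\bigr|\le\tfrac18w_{i-1},\qquad\bigl|l(t_i)-\tfrac38w_ie\bigr|\le\tfrac18w_i.
\]
Its slope is at most $\min(\psi_{i-1},\psi_i)$. By \eqref{e:two}, the $i$th highways have measure at least $c\lambda^{2m}$. So, outside an event of probability $e^{-c\lambda^2}$, the process contains an $i$th highway for every $i$. Let $l_i$ be the one of smallest slope.

For $1\le i<N$, the triple $(l_i,l_{i+1},t_i)$ is a $(w_i,\psi_i)$-gap satisfying the hypotheses of Lemma \ref{l:close}. It is determined by the lines of slope at most $\psi_i$. Condition on these lines, apply that lemma, and then take a union bound over $i$. With probability at least $1-e^{-c\lambda^2}$, the event $\eN$ occurs, the highways exist, and all these gaps have cost at most $K\lambda^{2d+1}$.

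The window of the $i$th gap has half-width $h_i/16$, so the windows are disjoint and lie in $[t_0,t_N]$. Outside the windows, travel along the highways. By \eqref{e:ride} this costs at most $2\lambda^2$ for each highway. Finally, $(t_0,l_1(t_0))$ is within distance $3K$ of $\bo$, and $(t_N,l_N(t_N))$ is within distance $3K$ of $\bx$. If $\bo,\bx\in\Cset$, Lemma \ref{l:local} provides these two connections with length at most $CK$. Altogether
\[
 \rho(\bo,\bx)-X=\Delta(\bo,\bx)\le CK+N\bigl(K\lambda^{2d+1}+2\lambda^2\bigr)\le F\lambda^{c_3+2d+3}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems \ref{t:shape} and \ref{t:points}]
Let $c_0=\max(c_1,c_2)+1$. Since $\P[\bo\in\Cset]>0$, almost sure statements remain true after conditioning. We use that $F(3R)/F(R)\to1$ as $R\to\infty$.

For an integer $n$, apply Proposition \ref{p:upper} with $R=3n$ and translation invariance to all pairs of points of $d^{-1/2}\Z^d\cap B_{n+2}$. The total error probability is at most $Cn^{2d}e^{-c(\log n)^2}$, which is summable. Every point of a cylinder is within distance $2$ of a point of $d^{-1/2}\Z^d$ in the same cylinder. The Borel--Cantelli lemma thus gives Theorem \ref{t:points}(i), and with it the inclusion in Theorem \ref{t:shape}.

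Choose the time axis in the direction $\be$. Apply Proposition \ref{p:lower} at the scales $R=2^n$, with $A=c_0+1$ and with $\epsilon/2$ in place of $\epsilon$. The error probabilities are $O(n^{-2})$, so almost surely (a) and (b) hold for all large $n$. Let $\bx=(t,y)$ with $2^n\le t<2^{n+1}$. Every polygonal path from $\bo$ to $\bx$ in $\Cset$ begins with a crossing at scale $2^n$, whose excess is at most that of the whole path. By (a), for large $t$,
\begin{equation}\label{e:final}
 \rho(\bo,\bx)\ge t+\tfrac12F(t)(\log t)^{-c_2}.
\end{equation}
This gives Theorem \ref{t:points}(ii). By part (i), a path as in part (iii) has excess at most $F(s)(\log s)^{c_0}+1$. If $2^n\le s<2^{n+1}$ and $n$ is large, this is at most $F(2^n)(\log2^n)^A$, and $F(s)^{1-\epsilon}\le F(2^n)^{1-\epsilon/2}$. So (iii) follows from (b).

It remains to find a point of $\Cset\cap B_R$ with large internal distance. The ball of radius $\log n$ around $n\be$ misses $\Cset$ with probability at most $e^{-c(\log n)^m}$. This is summable because $m\ge2$. Taking $n=\lfloor R-\log R\rfloor$, we find that almost surely, for every large $R$, some point of $\Cset\cap B_R$ has time coordinate at least $R-3\log R$. By \eqref{e:final}, its internal distance from $\bo$ exceeds $R+F(R)(\log R)^{-c_0}$. This completes the proof of Theorem \ref{t:shape}.
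\end{proof}

\end{document}
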